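# Poisson structures on complete intersections: global reduced models and the failure of extension

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fresse proved that a Poisson structure on a complete intersection with isolated singularities lifts, locally, to a homotopy Poisson structure on the Koszul complex whose first terms have a reduced form. We prove a global version in all arities, with uniqueness, and extend it to non-isolated singularities, with optimal bounds on the singular locus. We then show that the homotopies cannot be removed: we give cubic Poisson brackets on the cone $x_1x_4=x_2x_3$ that do not extend to $\mathbb C^4$, even formally. This answers a question left open by McMillan Fraenkel.

## 1. Introduction

### Setting

Let $k$ be a field of characteristic $0$. Let $R$ be a smooth $k$-algebra of pure dimension $n$, a localization of one, or a ring of formal or convergent power series in $n$ variables. Let $T$ be its module of vector fields.

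Let $I=(h_1,\dots,h_m)$, with $m\ge1$, define a subscheme $X$ of pure codimension $m$. Put $\mathcal O=R/I$ and assume $d=n-m\ge2$. Let $\Lambda$ be the exterior $k$-algebra on $\theta_1,\dots,\theta_m$. The Koszul complex $K=R\otimes\Lambda$, with $\delta\theta_i=h_i$, resolves $\mathcal O$.

Let $\pi$ be a Poisson structure on $X$. An *extension* of $\pi$ is a Poisson structure on $R$ for which $R\to\mathcal O$ is a Poisson map.

A *model* of $\pi$ is a homotopy Poisson structure on $K$, in the sense of [F], that induces $\pi$. Thus it is a sequence of $s$-vector fields $\pi_s$ on $K$, $s\ge2$, of total degree $2$, such that $\pi_2$ lifts $\pi$ and
$$\delta\pi_s+\tfrac12\sum_{a+b=s+1}[\pi_a,\pi_b]=0. \tag{MC$_s$}$$
If $\pi_3=0$, then $\pi_2$ restricts on $K_0=R$ to an extension of $\pi$.

Put
$$\iota=\iota_{dh_1}\cdots\iota_{dh_m},\qquad J^p=\iota(\wedge^{p+m}T)\subset\wedge^pT .$$
Call $\pi_s$ *reduced* if $\pi_s\in J^s\otimes\Lambda^{s-2}$. This is Fresse's form
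$$\pi_s(df_1,\dots,df_s)=\varpi_s(df_1,\dots,df_s,dh_1,\dots,dh_m)\qquad(f_i\in R),$$
with $\pi_s$ vanishing when an argument is some $d\theta_j$. A model is *reduced* if all its terms are.

### Previous results

Fresse [F, Théorème 2.4] proved that models exist. His main theorem [F, Théorème 3.1] concerns $X\subset\mathbb C^n$ with isolated singularities. It says that, after localizing at a point, there is a model with $\pi_2,\dots,\pi_d$ reduced.

Herbig, Herden and Seaton [HHS] construct models on general resolvents, assuming that an extension is given. They obtain a model without higher terms for complete intersections defined by Casimirs of that extension.

McMillan Fraenkel [MF, Theorem 4.6] proved that extensions always exist for surfaces in $\mathbb C^3$ with isolated singularities. He studied hypersurfaces in $\mathbb C^4$ with isolated singularities and left the existence of extensions open [MF, §4.2].

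The known non-extendable examples, due to Egilsson [Eg], Davis [D] and McMillan [M], are quotients of symplectic vector spaces, embedded with large codimension. I know of no earlier example that is an isolated complete intersection singularity.

### New results

**Theorem A.** Suppose that the singular locus of $X$ has codimension at least $d-q$ in $X$, where $q\ge0$. (For a variety, this says that it has dimension at most $q$.)

1. Let $r\ge\max(2,q)$. Suppose that $\pi_2,\dots,\pi_r$ are reduced, that $\pi_2$ lifts $\pi$, and that (MC$_s$) holds for $s\le r$. Then this sequence extends to a reduced model over $R$. Every reduced model has $\pi_s=0$ for $s>\min(d,m+2)$.
2. If $q\le2$, then $\pi$ has a reduced model if and only if it lifts to $J^2$.
3. If $q\le1$, any two reduced models of $\pi$ are related by a reduced gauge transformation (defined in §2).
4. If $q=0$, every $\pi$ has a reduced model.

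The bounds on $q$ in (2), (3) and (4) are all optimal.

Part (4) contains Fresse's theorem, without localization or restriction on the arity. For $d=2$ and $q=0$ it gives an extension for which the $h_i$ are Casimirs. The next theorem shows that for $d=3$ there may be no extension at all.

**Theorem B.** Let $h=x_1x_4-x_2x_3$. The formulas
$$\begin{aligned}
\{x_1,x_2\}&=x_1x_4(x_4-x_3),&\{x_3,x_4\}&=x_1x_4(x_2-x_1),\\
\{x_1,x_3\}&=x_3^3-x_1^3,&\{x_2,x_4\}&=x_4^3-x_2^3,\\
\{x_1,x_4\}&=x_3x_4^2-x_1^2x_2,\quad&\{x_2,x_3\}&=x_3^2x_4-x_1x_2^2
\end{aligned}$$
define a Poisson structure on $\{h=0\}$. It has no polynomial, analytic or formal extension to $\mathbb C^4$. More precisely, no lift $\Pi$ over $\mathbb C[[x]]$ satisfies $[\Pi,\Pi]\equiv0 \pmod{h^3}$. Hence every model, reduced or not, has $\pi_3\ne0$.

Theorem 3 below gives an exact extension criterion for a four-parameter family containing this example. The exponent $3$ is optimal by Proposition 4.

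If one asks that the equations be Casimirs, failure occurs on every singular cone of dimension at least three in Fresse's class.

**Theorem C.** Let $X\subset\mathbb C^n$ be a complete intersection of dimension $d\ge3$ with an isolated singularity, defined by homogeneous $h_i$ of degrees at least $2$. Then $X$ has a Poisson structure with no formal extension for which all the $h_i$ are Casimirs. All its reduced models have $\pi_3\neq0$.

Thus the bound $\min(d,m+2)$ is attained whenever $m=1$ or $d\le3$.

## 2. Proof of Theorem A

The use of generalized Koszul complexes here is Fresse's idea. We need two classical facts.

**Generalized Koszul complexes** ([Ei, §A2.6], [N, Appendix C]). Put $N=R^m$. For $0\le p\le d$, the map $dh:T\to N$ defines a complex $C^p$ of finite projective modules, in homological degrees $0,\dots,d+1$:
$$\cdots\to\wedge^{p+m+1}T\otimes N^*\to\wedge^{p+m}T\xrightarrow{\ \iota\ }\wedge^pT\to\wedge^{p-1}T\otimes N\to\cdots\to S^pN\to0 .$$
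The term $\wedge^pT$ has degree $p$, and the map leaving it is $(\iota_{dh_i})_i$. The complex is split exact at every prime where $dh$ is surjective.

**Acyclicity lemma** [PS]. Let $0\to F_\ell\to\dots\to F_0$ be a complex of finite free modules over a noetherian local ring of depth at least $\ell$. If its homology in positive degrees has finite length, then that homology vanishes.

**Lemma 1.**

(a) If $p\ge q+1$, the following sequence is exact:
$$\cdots\xrightarrow{\delta}J^p\otimes\Lambda^2\xrightarrow{\delta}J^p\otimes\Lambda^1\xrightarrow{\delta}J^p\to\wedge^pT\otimes\mathcal O .$$

(b) If $q+2\le p\le d$, every $p$-vector field on $X$ lifts to $J^p$. If moreover $R$ is local, then $J^p$ is the common kernel of the $\iota_{dh_i}$ on $\wedge^pT$.

*Proof.* Since $J^p=0$ for $p>d$, assume $p\le d$.

We first show that $C^p\otimes\mathcal O$ is exact in degrees $\ge q+2$. Otherwise, localize at a minimal prime of the support of the homology in those degrees. This prime lies in the singular locus. Since $\mathcal O$ is Cohen–Macaulay, the local ring has depth at least $d-q$. The part of the complex in degrees $q+1,\dots,d+1$ has length $d-q$, so the acyclicity lemma gives a contradiction.

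Next, $C^p$ itself is exact in degrees $\ge q+2$ at every prime containing $I$. Indeed, if $t$ is a nonzerodivisor on the terms of a complex $C$, then $H_j(C)/tH_j(C)$ embeds in $H_j(C/tC)$. Apply this and Nakayama's lemma successively to $h_m,\dots,h_1$.

The $p$-vector fields on $X$ are the cycles of degree $p$ in $C^p\otimes\mathcal O$. The two exactness statements therefore give (b).

For (a), let $M=\wedge^pT/J^p$. At primes containing $I$, the part of $C^p$ in degrees $\ge p$ is a free resolution of $M$ that stays acyclic modulo $I$. The modules $\operatorname{Tor}^R_j(M,\mathcal O)$ are supported on $X$, so they vanish for all $j>0$. Hence $J^p/IJ^p\to\wedge^pT\otimes\mathcal O$ is injective. Also $H_j(J^p\otimes_RK)=\operatorname{Tor}_j^R(J^p,\mathcal O)=0$ for $j>0$. ∎

Each $\iota_{dh_i}=\pm[h_i,-]$ is a graded derivation of the Schouten bracket and kills $J^p$. So for $P\in J^p$ we have $[P,\iota\varpi]=\pm\iota[P,\varpi]$. Hence $[J^a,J^b]\subset J^{a+b-1}$.

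Because the $\iota_{dh_i}$ kill $J^p$, the differential of multivector fields on $K$ restricts on $J^p\otimes\Lambda$ to the Koszul differential. Therefore
$$\mathfrak g=\bigoplus_{p=2}^dJ^p\otimes\Lambda$$
is a nilpotent dg Lie subalgebra, with $J^p\otimes\Lambda^j$ in degree $p-j-1$. Reduced models are its Maurer–Cartan elements that lift $\pi$. A *reduced gauge transformation* is the usual action of an element $\gamma\in\mathfrak g^0$:
$$e^\gamma\cdot x=x+\sum_{j\ge0}\frac{(\operatorname{ad}\gamma)^j}{(j+1)!}\bigl([\gamma,x]-\delta\gamma\bigr).$$

**Proof of (1).** Let $s>r$, and suppose that $x=\pi_2+\dots+\pi_{s-1}$ solves the equations of arity less than $s$. Then $F=\delta x+\frac12[x,x]$ has no component of arity less than $s$. Let $F_s\in J^s\otimes\Lambda^{s-3}$ be its component of arity $s$.

If $s=3$, then $F_3=\frac12[\pi_2,\pi_2]$ vanishes on $X$, because $\pi$ is Poisson. If $s>3$, the identity $\delta F+[x,F]=0$ gives $\delta F_s=0$. In both cases $s\ge q+1$, so Lemma 1(a) provides $\pi_s\in J^s\otimes\Lambda^{s-2}$ with $\delta\pi_s=-F_s$. This continues the induction.

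Finally, $J^s\otimes\Lambda^{s-2}=0$ if $s>d$ or $s>m+2$.

**Proof of (2) and (4).** Part (2) is the case $r=2$ of (1). Part (4) follows from (2) and Lemma 1(b).

**Proof of (3).** Suppose that two reduced models agree in arities less than $s$. Their difference in arity $s$ vanishes on $X$ if $s=2$, and is a $\delta$-cycle if $s>2$. By Lemma 1(a) it equals $\delta\gamma$ for some $\gamma\in J^s\otimes\Lambda^{s-1}$.

The transformation $e^\gamma$ changes the term of arity $s$ by $-\delta\gamma$ and fixes the lower terms. So the models can be made to agree in arity $s$ too. The process ends at $s=d$.

**Optimality.** Take $R=\mathbb C[x,y,w,z_1,\dots,z_q]$ and $h=xy+w^2$. The singular locus has dimension $q$. Put $\partial_i=\partial_{z_i}$ and $u=x\partial_x+\frac12w\partial_w$, so that $u(h)=h$. Every element of $J^p$ vanishes at the origin.

*Part (4) fails for $q=1$.* The bivector $u\wedge\partial_1$ is Poisson and tangent to $X$. If $u\wedge\partial_1+h\beta\in J^2$, contraction with $dh$ gives $\partial_1+\iota_{dh}\beta=0$. This is impossible at the origin.

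*Part (3) fails for $q=2$.* Both $0$ and $h\,\partial_1\wedge\partial_2=\iota(u\wedge\partial_1\wedge\partial_2)$ are reduced models of $\pi=0$. A reduced gauge transformation changes $\pi_2$ by an element of $hJ^2$, and $\partial_1\wedge\partial_2\notin J^2$.

*Part (2) fails for $q=3$.* Let
$$P=\iota(u\wedge\partial_y\wedge\partial_1+\partial_x\wedge\partial_2\wedge\partial_3)=(h\partial_y-xu)\wedge\partial_1+y\,\partial_2\wedge\partial_3 .$$
Then $[P,P]=\pm2h\,\partial_1\wedge\partial_2\wedge\partial_3$, so $P$ induces a Poisson structure on $X$. Any lift of it to $J^2$ is $P'=P+h\beta$ with $\iota_{dh}\beta=0$.

The last condition forces $\beta(0)$ to involve only the $\partial_i$, so $[P,\beta(0)]=0$. Since $P(0)=0$, it follows that $[P,\beta]$ vanishes at the origin. Thus
$$[P',P']/h=\pm2\,\partial_1\wedge\partial_2\wedge\partial_3+2[P,\beta]+h[\beta,\beta]$$
is nonzero at the origin and does not lie in $J^3$. So (MC$_3$) has no reduced solution. ∎

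## 3. Poisson structures on the quadric cone

Let $U=V=\mathbb C^2$ and $W=U\otimes V$, with coordinates $x_{ab}$. Let $h=\det$, so that $X=\{u\otimes v\}$. We identify $\mathbb C[X]$ with the span of the polynomials on $U\times V$ of bidegree $(j,j)$, $j\ge0$.

Fix $\lambda,\mu\in(\mathbb C^*)^3$ with $\sum\lambda_i=\sum\mu_j=1$. Choose spanning triples $e_i\in U$ and $f_j\in V$ with
$$\sum\lambda_ie_i=0,\qquad\sum\mu_jf_j=0 .$$
The vectors in each triple are pairwise independent. So there are unique homogeneous quadratic maps $A:U\to U$ and $B:V\to V$ with $A(e_i)=e_i$ and $B(f_j)=f_j$.

Regard $A$ and $B$ as commuting vector fields on $U\times V$. Then
$$\{\phi,\psi\}=A(\phi)B(\psi)-B(\phi)A(\psi)$$
is a Poisson bracket preserving $\mathbb C[X]$. Denote the resulting cubic Poisson structure on $X$ by $\pi=\pi_{\lambda,\mu}$.

Let $l_i\in U^*$ and $l'_j\in V^*$ be nonzero linear forms vanishing on $e_i$ and $f_j$ respectively. Put
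$$\Omega=\sum_i\lambda_i\,d\log l_i+\sum_j\mu_j\,d\log l'_j=\sum_{i,j}\lambda_i\mu_j\,d\log(l_il'_j).$$
This is a closed rational $1$-form on $X$, and $\Omega(E)=1$ for the Euler field $E$. Let $D=E_U-E_V$ be the difference of the Euler fields of $U$ and $V$. It spans the vertical direction of $U\times V\to X$ over $X\setminus\{0\}$.

**Lemma 2.**

(a) $A(l_i)=a_il_i$ for a linear form $a_i$ satisfying $a_i(e_j)=1-\delta_{ij}/\lambda_i$.

(b) The only $A$-invariant lines through $0$ are the $\mathbb Ce_i$.

(c) The fields $A,B,D$ are annihilated by $\Omega$ and are independent outside a set of codimension two. In particular, $\pi$ vanishes along no divisor, and $\Omega$ spans its kernel at a general point.

*Proof.* (a) The line $\mathbb Ce_i$ is invariant, so $l_i$ divides $A(l_i)$. Evaluating at $e_j$ gives $a_i(e_j)=1$ for $j\ne i$. The relation $\sum_j\lambda_je_j=0$ then gives $a_i(e_i)$.

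(b) The invariant lines are the zeros of the cubic $\det(u,A(u))$. If it vanished identically, then $A(u)=\phi(u)u$ for a linear form $\phi$ with all $\phi(e_i)=1$. This contradicts $\sum\lambda_i=1$.

(c) By (a), $\Omega(A)=\sum\lambda_ia_i=0$. Likewise $\Omega(B)=0$, and clearly $\Omega(D)=0$. By (b), the fields $A$ and $B$ vanish only at $u=0$ and $v=0$ respectively. So $A,B,D$ are dependent only where $u=0$, or $v=0$, or $(u,v)\in\mathbb Ce_i\times\mathbb Cf_j$ for some $i,j$. ∎

**Theorem 3.** Suppose that no $\lambda_i$ is an integer.

1. If $\lambda_i=\mu_j$ for some $i,j$, then $\pi_{\lambda,\mu}$ has a polynomial extension to $W$.
2. Otherwise, no formal lift $\Pi$ of $\pi_{\lambda,\mu}$ satisfies $[\Pi,\Pi]\equiv0\pmod{h^3}$.

**Deduction of Theorem B.** Take
$$A=u_2^2\partial_{u_1}+u_1^2\partial_{u_2},\qquad B=v_1^2\partial_{v_1}+v_2^2\partial_{v_2}.$$
The $e_i$ are the vectors $(\zeta,\zeta^2)$ with $\zeta^3=1$, so $\lambda=(\frac13,\frac13,\frac13)$. The $f_j$ are $(1,0),(0,1),(1,1)$, so $\mu=(1,1,-1)$. In the coordinates $(x_1,x_2,x_3,x_4)=(u_1v_1,u_1v_2,u_2v_1,u_2v_2)$, the bracket is the one in Theorem B. Apply part (2). ∎

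### Proof of Theorem 3(1)

Say $\lambda_3=\mu_3$. Use $l_1,l_2$ and $l_1',l_2'$ as coordinates, and put $\ell=l_3l_3'\in W^*$. Since $\lambda_1+\lambda_2=\mu_1+\mu_2$, there are constants $k_{ab}$ such that $\Omega$ is the restriction to $X$ of
$$\tilde\Omega=\sum k_{ab}\,d\log x_{ab}+\lambda_3\,d\log\ell .$$

Let $\Xi$ be the wedge product of a basis of the three-dimensional space of diagonal linear vector fields tangent to $X$. The bivector $\Pi=\ell\,\iota_{\tilde\Omega}\Xi$ is polynomial and cubic. It is tangent to the orbits of the corresponding torus. On a general orbit, which has dimension three, it is a trivector contracted with a closed $1$-form. Hence it is Poisson.

Its restriction to $X$ is nonzero and annihilates $\Omega$. So this restriction equals $\phi\pi$ for a rational function $\phi$ of degree $0$. By Lemma 2(c) and the normality of $X$, the function $\phi$ is regular, hence a nonzero constant. Then $\Pi/\phi$ is an extension. ∎

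### Proof of Theorem 3(2)

Suppose that $\Pi$ exists, and write $\{\,,\}$ for its bracket. Define a vector field $Z$ by $\{\phi,h\}=hZ(\phi)$. Then $Z(h)=0$.

The partial derivatives of $h$ form a regular sequence. Hence $Z$ is a combination, with function coefficients, of linear fields in $\mathfrak{so}(h)=\mathfrak{sl}(U)\oplus\mathfrak{sl}(V)$.

**Step 1. Reduction to a homogeneous cubic extension.**

The Jacobi identity for $(\phi,\psi,h)$ modulo $h^2$ reads
$$Z\{\phi,\psi\}\equiv\{Z\phi,\psi\}+\{\phi,Z\psi\}\pmod h .$$
Thus $Z|_X$ preserves $\pi$. Write $Z=\sum_{j\ge0}Z_j$, where $Z_j$ has coefficients of degree $j+1$. By homogeneity, each $Z_j$ kills $h$ and preserves $\pi$.

A local primitive of $\Omega$ is a Casimir of $\pi$. Therefore so is its derivative along $Z_j$, the rational function $\psi_j=\Omega(Z_j)$. By Lemma 2(c), $d\psi_j$ is proportional to $\Omega$. Contracting with $E$ gives
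$$d\psi_j=j\,\psi_j\,\Omega .$$

For $j=0$, the function $\psi_0$ is constant. Write $Z_0=(\xi,\xi')\in\mathfrak{sl}(U)\oplus\mathfrak{sl}(V)$. Since $\psi_0$ has no poles, each $l_i$ divides $\xi(l_i)$. So $\xi$ has three eigenlines and must be zero. Likewise $\xi'=0$, and hence $Z_0=0$.

For $j=1$, a nonzero $\psi_1$ would give $\Omega=d\log\psi_1$. The residues $\lambda_i$ would then be integers. Hence $\Omega(Z_1)=0$.

The terms of $\Pi$ of degree less than $3$ vanish on $X$. So they reduce to $h\beta_0$, with $\beta_0$ a constant bivector. Since $\beta_0(\cdot,dh)=Z_0=0$ and $h$ is nondegenerate, $\beta_0=0$.

The self-bracket of the cubic part of $\Pi$ is therefore the degree-$5$ part of $[\Pi,\Pi]$. This vanishes because $h^3$ has degree $6$. Replacing $\Pi$ by its cubic part, **we may assume that $\Pi$ is a homogeneous cubic Poisson structure and that $\Omega(Z)=0$ on $X$.**

**Step 2. The form of $\Pi$.**

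By the description of $Z$ above, $Z|_X$ lifts to a polynomial vector field of bidegree $(1,1)$ on $U\times V$. By Lemma 2(c), this lift is a combination of $A,B,D$. The coefficients are regular outside codimension two, hence polynomial. Comparing bidegrees gives $S\in U^*$ and $S'\in V^*$ with
$$Z(\phi)=S'A(\phi)-S\,B(\phi)\qquad(\phi\in\mathbb C[X]). \tag{1}$$

Choose a bilinear product $u\circ u'=L_uu'$ on $U$ with
$$u\circ u=A(u),\qquad\operatorname{tr}L_u=S(u).$$
This is possible because adding $\det(u,u')u_0$ to the product adds $\det(u,u_0)$ to the trace. Likewise choose $v\circ v'=L'_vv'$ on $V$ with $v\circ v=B(v)$ and $\operatorname{tr}L'_v=S'(v)$. Define linear forms
$$\kappa(u)=\operatorname{tr}(u'\mapsto u'\circ u),\qquad\kappa'(v)=\operatorname{tr}(v'\mapsto v'\circ v).$$

Regard $L_u$ and $L'_v$ as linear vector fields on $W$. Write $L_a$ and $L'_b$ for those attached to the basis vectors. The bivector
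$$\Pi^0=\sum_{a,b}x_{ab}\,L_a\wedge L'_b$$
is independent of the bases and lifts $\pi$. Since $L_u(h)=S(u)h$ and $L'_v(h)=S'(v)h$, its associated field $Z$ also satisfies (1).

Hence $\Pi-\Pi^0=h\beta$, where $\beta$ is linear and $\iota_{dh}\beta=h\eta$ for a constant vector $\eta$. Contracting again gives $\eta(h)=0$, so $\eta=0$. By exactness of the Koszul complex of the partials of $h$, the bivector $\beta$ is the contraction of $dh$ with a constant trivector. So for some $\alpha\in W^*$,
$$\{\phi,\psi\}=\Pi^0(d\phi,d\psi)+h\,\frac{d\alpha\wedge d\phi\wedge d\psi\wedge dh}{\mathrm{vol}}. \tag{2}$$

Let $\mathrm{Pf}$ be the Pfaffian of $\Pi$. By (1), $Z\wedge\Pi$ vanishes on $X$. Thus $\iota_{dh}(\Pi\wedge\Pi)=\pm2h\,Z\wedge\Pi$ is divisible by $h^2$. Since $h$ is irreducible,
$$\mathrm{Pf}=h^2g$$
for a quadratic form $g$ on $W$. We will obtain incompatible conditions on $g$.

**Step 3. The values of $g$ at the nine points $e_i\otimes f_j$.**

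Put
$$\sigma_i=\kappa(e_i)-1,\qquad\sigma'_j=\kappa'(f_j)-1,\qquad c_{ij}=\sigma_i\sigma'_j+\alpha(e_i\otimes f_j).$$
The linear relations among the $e_i$ and among the $f_j$ give
$$\sum_i\lambda_i\sigma_i=\sum_j\mu_j\sigma'_j=-1,\qquad\sum_j\mu_jc_{ij}=-\sigma_i. \tag{3}$$
We claim that
$$g(e_i\otimes f_j)=c_{ij}\left(\frac1{\lambda_i}-\frac1{\mu_j}\right). \tag{4}$$

Complete $e=e_i$ and $f=f_j$ to bases $(e,e')$ and $(f,f')$ of determinant $1$. Write a point of $W$ as
$$t\,e\otimes f+y\,e'\otimes f+z\,e\otimes f'+w\,e'\otimes f'.$$
Then $h=tw-yz$. We normalize $\mathrm{vol}=dt\wedge dy\wedge dz\wedge dw$, which does not depend on the chosen bases.

Below, $*$ denotes a constant whose value is irrelevant. By the definition of $\kappa$, there is a constant $\rho$ with
$$e\circ e=e,\qquad e\circ e'=*e+\rho e',\qquad e'\circ e=*e+\sigma_ie'.$$
Linearizing $A$ at $e$ and using Lemma 2(a) gives $\rho+\sigma_i=1-1/\lambda_i$. Define $\rho'$ in the same way on $V$, so that $\rho'+\sigma_j'=1-1/\mu_j$.

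In the coordinates $(t,y,z,w)$, the vector fields have components
$$\begin{aligned}
L_e&=(t+*y,\ \ \rho y,\ \ z+*w,\ \ \rho w),\\
L_{e'}&=(*t+*y,\ \ \sigma_it+*y,\ \ *z+*w,\ \ *z+*w),\\
L'_f&=(t+*z,\ \ y+*w,\ \ \rho'z,\ \ \rho'w),\\
L'_{f'}&=(*t+*z,\ \ *y+*w,\ \ \sigma'_jt+*z,\ \ *y+*w),
\end{aligned}$$
and
$$\Pi^0=t\,L_e\wedge L'_f+y\,L_{e'}\wedge L'_f+z\,L_e\wedge L'_{f'}+w\,L_{e'}\wedge L'_{f'} .$$

Let $\mathfrak n=(y,z,w)$. We have $h\,dh\equiv t^2w\,dw\pmod{\mathfrak n^2}$. So (2) gives, modulo $\mathfrak n^2$,
$$\begin{aligned}
\{t,y\}&\equiv t^2(y/\lambda_i+*w),&\{y,z\}&\equiv t^2c_{ij}\,w,\\
\{t,z\}&\equiv t^2(-z/\mu_j+*w),\qquad&\{y,w\}&\equiv0,\\
\{t,w\}&\equiv t^2(\rho'-\rho)\,w,&\{z,w\}&\equiv0 .
\end{aligned}$$

All brackets lie in $\mathfrak n$, so bracketing with any function preserves $\mathfrak n^2$. The Jacobi identity $\{t,\{y,z\}\}=\{\{t,y\},z\}+\{y,\{t,z\}\}$ therefore yields
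$$c_{ij}(\rho'-\rho)=c_{ij}(1/\lambda_i-1/\mu_j).$$
On the other hand,
$$\mathrm{Pf}=\{t,y\}\{z,w\}-\{t,z\}\{y,w\}+\{t,w\}\{y,z\}\equiv c_{ij}(\rho'-\rho)\,t^4w^2\pmod{\mathfrak n^3},$$
while $h^2g\equiv g(e\otimes f)\,t^4w^2\pmod{\mathfrak n^3}$. This proves (4).

**Step 4. On $X$ we have $A(g)=\kappa g$.**

The Hamiltonian field $H_\phi=\{\phi,-\}$ preserves $\Pi\wedge\Pi$. Hence $\{\phi,\mathrm{Pf}\}=\mathrm{Pf}\cdot\operatorname{div}H_\phi$. Dividing by $h^2$ gives
$$\{\phi,g\}=g\,\bigl(\operatorname{div}H_\phi-2Z(\phi)\bigr). \tag{5}$$

The second term of (2) contributes nothing to the divergence, because $h\,d\alpha\wedge d\phi\wedge dh$ is closed. The first term contributes the divergence of
$$\sum_{a,b}x_{ab}\bigl(L_a(\phi)L'_b-L'_b(\phi)L_a\bigr).$$

On $W$ we have $\operatorname{div}L_u=2S(u)$, $\operatorname{div}L'_v=2S'(v)$ and $[L_a,L'_b]=0$. At the point $u\otimes v$ we also have
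$$\sum_aL_a(x_{ab})=\kappa(u)v_b,\qquad\sum_bL'_b(x_{ab})=\kappa'(v)u_a,$$
$$\sum_au_aL_a(\phi)=A(\phi),\qquad\sum_bv_bL'_b(\phi)=B(\phi).$$
Thus, on $X$,
$$\operatorname{div}H_\phi=(\kappa'+2S')A(\phi)-(\kappa+2S)B(\phi).$$

Using (1), equation (5) restricts on $X$ to
$$A(\phi)B(g)-B(\phi)A(g)=g\,\bigl(\kappa'A(\phi)-\kappa B(\phi)\bigr).$$
This holds for all $\phi$, and $A,B$ give independent tangent vectors at a general point of $X$. So $A(g)=\kappa g$.

**Step 5. The contradiction.**

By (3), some $c_{ij}$ is nonzero. Since $\lambda_i\ne\mu_j$, equation (4) shows that $g|_X\neq0$. Choose $v_0$ such that the binary quadratic form $g_0(u)=g(u\otimes v_0)$ is nonzero.

By Step 4, $A(g_0)/g_0=\kappa$ has no poles. So each linear factor of $g_0$ defines an $A$-invariant line. By Lemma 2(b), $g_0$ is a constant multiple of $\prod l_i^{n_i}$, with integers $n_i\ge0$ of sum $2$. Therefore $\kappa=\sum n_ia_i$, and Lemma 2(a) gives
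$$\kappa(e_i)=2-n_i/\lambda_i. \tag{6}$$

Choose $i$ with $n_i>0$. Since $A(e_i)=e_i$, Euler's identity and Step 4 give
$$2g(e_i\otimes v)=\kappa(e_i)\,g(e_i\otimes v)\qquad\text{for all }v.$$
By (6), $\kappa(e_i)\neq2$. So $g(e_i\otimes v)=0$ for all $v$.

Now (4) gives $c_{ij}=0$ for all $j$. Then (3) gives $\sigma_i=0$, that is, $\kappa(e_i)=1$. By (6), $\lambda_i=n_i$ is an integer, contrary to the hypothesis. ∎

### The exponent 3 is optimal

**Proposition 4.** Let $X=\{h=0\}\subset\mathbb C^4$ have isolated singularities. Every Poisson structure on $X$ has a polynomial lift $\Pi$ with $[\Pi,\Pi]\equiv0\pmod{h^2}$.

*Proof.* Identify bivectors with $2$-forms by contraction with $\mathrm{vol}$. By Lemma 1(b), there is a lift of the form $dh\wedge\omega$. The Jacobi identity on $X$ says that $h$ divides $dh\wedge\omega\wedge d\omega$.

Let $\Pi$ be the lift corresponding to
$$\Theta=dh\wedge\omega-h\,d\omega=-h^2\,d(\omega/h).$$
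Then $h^2$ divides $\Theta\wedge\Theta=-2h\,dh\wedge\omega\wedge d\omega+h^2\,d\omega\wedge d\omega$.

Put $\nu=\mathrm{vol}/h^2$. The form $\iota_\Pi\nu=-d(\omega/h)$ is closed, and $F=\iota_{\Pi\wedge\Pi}\nu$ is a polynomial.

Let $\Delta$ be the divergence operator of $\nu$, so that $\Delta\Pi=0$. Koszul's formula [K] says that $\pm[\Pi,\Pi]=\Delta(\Pi\wedge\Pi)-2\Pi\wedge\Delta\Pi$. It follows that $\iota_{[\Pi,\Pi]}\mathrm{vol}=\pm h^2\,dF$. ∎

## 4. Proof of Theorem C

Let $H\subset\mathbb C^n$ be a general linear subspace of dimension $m+3$. The restrictions $h_i|_H$ form a regular sequence, so they are algebraically independent.

Let $x_1,\dots,x_{m+3}$ be linear coordinates on $H$. The field $\mathbb C(H)$ is algebraic over the field generated by $h_1$ and the ratios $x_j/x_1$. After renumbering, we may therefore assume that
$$h_1,\dots,h_m,\ x_2/x_1,\ x_3/x_1,\ x_4/x_1$$
are algebraically independent on $H$.

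Let $E$ be the Euler field of $\mathbb C^n$, and put
$$\tau=(\partial_1\wedge\partial_2+\partial_3\wedge\partial_4)\wedge\partial_5\wedge\dots\wedge\partial_{m+3}\in\wedge^{m+1}H,\qquad P=\iota(E\wedge\tau)\in J^2 .$$
By Euler's identity, $P\equiv\pm E\wedge v\pmod I$, where $v=\iota\tau$. The field $v$ is homogeneous and tangent to $X$. Since $[E,v]\in\mathbb Cv$, the bivector $P$ induces a Poisson structure $\pi$ on $X$.

We claim that $[P,P]\ne0$. The bivector $P$ is tangent to $H$. Under the volume form of $H$, its restriction corresponds to $\pm dh_1\wedge\dots\wedge dh_m\wedge\omega$, where
$$\omega=x_1dx_2-x_2dx_1+x_3dx_4-x_4dx_3 .$$
If $P$ were Poisson, $\omega$ would be integrable on the general fibre of $h|_H$, which has dimension three. This would mean $dh_1\wedge\dots\wedge dh_m\wedge\omega\wedge d\omega=0$. But
$$\omega\wedge d\omega=2x_1^4\;d(x_2/x_1)\wedge d(x_3/x_1)\wedge d(x_4/x_1),$$
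so that equation contradicts algebraic independence. This proves the claim.

Now let $P'$ be any lift of $\pi$ over $\mathbb C[[x]]$ that is killed by all the $\iota_{dh_i}$. Lemma 1(b) gives $P'\in J^2$, and Lemma 1(a) gives $P'-P\in IJ^2$. Hence $P'=\iota(E\wedge\tau+\gamma)$, where $\gamma$ has coefficients in $I$.

The coefficients of $\gamma$ have order at least $2$, those of $E\wedge\tau$ are linear, and $\iota$ is homogeneous. So $P$ is the lowest-degree part of $P'$. Therefore $[P',P']$ has the nonzero lowest-degree part $[P,P]$, and $P'$ is not Poisson. ∎

## 5. What remains open

This paper does not decide the following questions:

- whether terms $\pi_s$ with $s\ge4$ are ever unavoidable for isolated singularities;
- whether Theorem B has an analogue for isolated complete intersection singularities of dimension at least $4$;
- whether the example of Theorem B embeds in a smooth Poisson germ of dimension greater than $4$.
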